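\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Strongly homogeneously embedded Cantor sets]{Strongly homogeneously embedded Cantor sets\\ in 3-manifolds are tame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Cantor set $C$ in a 3-manifold $M^3$ is tame if every homeomorphism of $C$ extends to a homeomorphism of $M^3$. For $M^3=\R^3$ this answers a question of Wright, and it contrasts with examples of Daverman in dimensions five and higher. In fact, if $C$ is wild, then its extendable homeomorphisms form a meager subgroup of index $2^{\aleph_0}$ in the group of all its homeomorphisms.
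\end{abstract}

\maketitle

\section{Introduction}

Since all Cantor sets are homeomorphic, a wild one differs from a tame one only in its position. One measure of that position is how many homeomorphisms of the set extend to the surrounding space. For a tame Cantor set they all do. For a wild one, such as Antoine's necklace \cite{antoine}, there may be very few. Shilepsky \cite{shilepsky} found a Cantor set in $\R^3$ for which only the identity extends, and Garity and Repov\v{s} \cite{garity-repovs} realized every finitely generated abelian group as the group of extendable homeomorphisms of a Cantor set in $S^3$.

At the other extreme, a Cantor set is called \emph{strongly homogeneously embedded} if all of its homeomorphisms extend. In 1979, Daverman \cite{daverman} constructed wild Cantor sets with this property in every dimension $n\geqslant 5$. Wright \cite{wright} asked whether every strongly homogeneously embedded Cantor set in $\R^3$ is tame.

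We answer this question affirmatively. Our main result, Theorem~\ref{general}, applies to every 3-manifold and needs only a weaker hypothesis: a Cantor set is tame as soon as its extendable homeomorphisms form a non-meager set. Hence every wild Cantor set is the image of $2^{\aleph_0}$ pairwise inequivalent embeddings (Corollary~\ref{index}). It would not suffice to assume that the extendable homeomorphisms are dense (Example~\ref{bing}). We do not settle the question in dimension four.

The method has a parallel in the work of Fischer and Zastrow on subsets of surfaces \cite{fischer-zastrow}, although none of their theorems is used. They study a wild planar set on polyhedral levels, where two transverse families of walls leave a pattern of crossings. They cancel the inessential part of this pattern and sort the remaining cells by the number of corridors containing them. We do the same with three surfaces, each surrounding a part of a Cantor set. The reduced pattern yields an inequality between Euler characteristics (Theorem~\ref{inequality}), which is incompatible with too much symmetry unless the surfaces are spheres or tori. After ruling out the tori, we contract small loops by cutting off null-homotopies along the spheres, as in \cite[Lemma~13]{fischer-zastrow}.

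Several ideas are borrowed. The use of Baire category to obtain small homeomorphisms is familiar from Effros's theorem \cite{effros}. \v{Z}eljko \cite{zeljko} measured Cantor sets by the genus of surrounding surfaces. Our measure of complexity is Thurston's \cite{thurston}, and Pardon \cite{pardon} applied the cutting and pasting of pairs of such surfaces to wild sets. Finally, Theorem~\ref{inequality} has the form of an inequality which Hayden, Headrick and Maloney \cite{hhm} proved for areas of minimal surfaces. The way in which three regions are reassembled into four is theirs. What has to be added is the control of Euler characteristics at triple points.

Section~\ref{definitions} collects definitions and classical facts, and Section~\ref{body} contains the proof of the main theorem. The tools on which that proof depends are gathered in Section~\ref{tools}. One of them, Theorem~\ref{inequality}, is proved in the appendix.

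\section{Tameness and extendable homeomorphisms}\label{definitions}

Throughout, $M$ is a connected 3-manifold without boundary, with a fixed metric. A Cantor set $C\subseteq\R^3$ is \emph{tame} if a homeomorphism of $\R^3$ carries it into a line. A Cantor set $C\subseteq M$ is \emph{tame} if it lies in an open subset $U\cong\R^3$ of $M$ and is tame in $U$. Otherwise it is \emph{wild}. A subset of $C$ is \emph{clopen} if it is open and closed in $C$.

We will use three classical results.
\begin{itemize}
\item[(T1)] A Cantor set $C\subseteq\R^3$ is tame if and only if every neighborhood $U$ of every point $p\in C$ contains a neighborhood $V$ of $p$ such that all loops in $V\setminus C$ are null-homotopic in $U\setminus C$ \cite{bing-tame,homma}.
\item[(T2)] Every homeomorphism of a Cantor set in a line extends to a compactly supported homeomorphism of $\R^3$ (see \cite[Chapter~13]{moise}). Hence tame Cantor sets are strongly homogeneously embedded.
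\item[(T3)] If $g:U\to U'$ is a homeomorphism between open subsets of $\R^3$ and $\eta:U\to(0,\infty)$ is continuous, then there is a PL homeomorphism $g':U\to U'$ with $|g'(x)-g(x)|<\eta(x)$ for all $x\in U$ \cite[Theorem~36.1]{moise}.
\end{itemize}

Let $H(C)$ be the group of homeomorphisms of $C$, and let $H(M,C)$ be the group of homeomorphisms $g$ of $M$ with $g(C)=C$. Both are Polish groups in the compact-open topology, and restriction is a continuous homomorphism $r:H(M,C)\to H(C)$. Its image $E(M,C)$ is the group of \emph{extendable} homeomorphisms. The following standard consequence of the Baire category theorem is our only use of the hypothesis of the main theorem.

\begin{lemma}\label{small}
Suppose that $E(M,C)$ is not meager in $H(C)$. For every compact $K\subseteq M$ and every $\epsilon>0$ there is a $\delta>0$ such that every homeomorphism of $C$ which moves all points by less than $\delta$ extends to a homeomorphism of $M$ which moves all points of $K$ by less than $\epsilon$.
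\end{lemma}

\begin{proof}
Let $W\subseteq H(M,C)$ consist of the homeomorphisms moving all points of $K$ by less than $\epsilon$. Choose an open neighborhood $V$ of the identity with $V^{-1}V\subseteq W$. Countably many translates of $V$ cover $H(M,C)$, so $r(V)$ is not meager. Being analytic, $r(V)$ has the Baire property \cite[21.6]{kechris}. By Pettis's theorem \cite[9.9]{kechris}, the set $r(V)^{-1}r(V)\subseteq r(W)$ contains a neighborhood of the identity.
\end{proof}

\begin{definition}
Let $C\subseteq\R^3$ be a Cantor set. A \emph{region} is a compact PL 3-dimensional submanifold $R\subseteq\R^3$, not necessarily connected, with $\partial R\cap C=\emptyset$. We say that $R$ \emph{encloses} the clopen set $R\cap C$. A \emph{window} is a region whose complement is connected.
\end{definition}

Every neighborhood of a clopen set contains a region enclosing that set. By adding bounded complementary domains, we see that every point of $C$ lies in arbitrarily small windows. If $N$ is a window and $F\subseteq(\Int N)\setminus C$ is a closed connected PL surface, then the region bounded by $F$ lies in $\Int N$. If $F$ is a sphere, this region is a ball, by Alexander's theorem.

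For a closed surface $F$ with components $S$, put $\chi_-(F)=\sum_S\max\{0,-\chi(S)\}$. For a window $N$ and a clopen set $A\subseteq C\cap N$, define
\[
\|A\|_N=\min\{\chi_-(\partial R)\mid R\subseteq\Int N\text{ is a region enclosing }A\}.
\]

\begin{definition}
A nonempty clopen set $A\subseteq C\cap N$ is \emph{symmetric} in the window $N$ if the following holds for all nonempty proper clopen subsets $A',A''$ of $A$: whenever a region $R\subseteq\Int N$ encloses $A'$, some region in $\Int N$ homeomorphic to $R$ encloses $A''$.
\end{definition}

In that case, $\|\cdot\|_N$ is constant on the nonempty proper clopen subsets of $A$.

\section{The main theorem}\label{body}

We begin with Cantor sets in Euclidean space.

\begin{theorem}\label{euclidean}
Let $C\subseteq\R^3$ be a Cantor set such that $E(\R^3,C)$ is not meager in $H(C)$. Then $C$ is tame. In particular, every strongly homogeneously embedded Cantor set in $\R^3$ is tame.
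\end{theorem}

The following example, which is not needed later, shows that ``not meager'' cannot be replaced by ``dense''.

\begin{example}\label{bing}
Start with an unknotted solid torus $T_\emptyset$. For every binary word $w$, let $T_{w0},T_{w1}\subseteq\Int T_w$ be the untwisted Bing double of $T_w$, placed so that the diameters tend to zero. The set $C=\bigcap_n\bigcup_{|w|=n}T_w$ is Bing's wild Cantor set \cite{bing-horned}, and we identify it with $\{0,1\}^{\mathbb N}$.

Let $w_1,\dots,w_k$ and $v_1,\dots,v_k$ be two lists of words, each of whose cylinder sets partition $C$. Doubling a component of a trivial link yields a trivial link. Hence a homeomorphism of $\R^3$ takes each $T_{w_i}$ onto $T_{v_i}$, preserving oriented meridians and longitudes. All the tori contain the same pattern, so we can adjust this homeomorphism inside them, one stage at a time, to take $T_{w_iu}$ onto $T_{v_iu}$ for every word $u$. The adjustments converge because the diameters tend to zero. Thus $E(\R^3,C)$ contains all maps of the form $w_ix\mapsto v_ix$, and these are dense in $H(C)$.
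\end{example}

We isolate the geometric part of Theorem~\ref{euclidean}, because we will need it a second time.

\begin{proposition}\label{geometric}
Let $C\subseteq\R^3$ be a Cantor set. Suppose that for every sufficiently small window $N$, all sufficiently small nonempty clopen subsets of $C\cap N$ are symmetric in $N$. Then $C$ is tame.
\end{proposition}

\begin{proof}
Let $N$ be a sufficiently small window that meets $C$. Choose a set $A$ which is symmetric in $N$, and partition it into four nonempty clopen sets $A_0,A_1,A_2,A_3$. The seven sets
\[
A_1,\quad A_2,\quad A_3,\quad A_1\cup A_2\cup A_3,\qquad A_1\cup A_2,\quad A_1\cup A_3,\quad A_2\cup A_3
\]
are nonempty proper subsets of $A$, so $\|\cdot\|_N$ takes the same value $c\geqslant0$ on all of them. Theorem~\ref{inequality} gives $4c\leqslant 3c$. Hence $c=0$, and $A_1$ is enclosed by a region $R\subseteq\Int N$ whose boundary components are spheres and tori. Take a component of $R$ that meets $C$. Its outer boundary component bounds a region in $\Int N$ that meets $C$.

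We have shown that every neighborhood of every point of $C$ contains a region which meets $C$ and is bounded by a single sphere or a single torus.

Now let $p\in C$ and let $N$ be a sufficiently small window containing $p$. Choose a set $A\ni p$ which is symmetric in $N$, and a proper clopen subset $A'$ of $A$ with $p\in A'$. By Lemma~\ref{tori}, a ball in $\Int N$ encloses $A'$. So every point of $C$ lies in the interior of arbitrarily small PL balls whose boundaries miss $C$. By Lemma~\ref{cutoff}, $V\setminus C$ has no essential loops for any round open ball $V$. Therefore $C$ is tame, by (T1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{euclidean}]
By Lemma~\ref{symmetric}, applied with $M=\R^3$ and $C_0=C$, the hypothesis of Proposition~\ref{geometric} is satisfied.
\end{proof}

\begin{theorem}\label{general}
For a Cantor set $C$ in a 3-manifold $M$, the following are equivalent:
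\begin{itemize}
\item[(i)] $C$ is tame;
\item[(ii)] every homeomorphism of $C$ extends to a homeomorphism of $M$;
\item[(iii)] $E(M,C)$ is not meager in $H(C)$.
\end{itemize}
\end{theorem}

\begin{proof}
By (T2), (i) implies (ii). By the Baire category theorem, (ii) implies (iii).

Assume (iii). Partition $C$ into nonempty clopen sets $C_1,\dots,C_k$ such that each $C_i$ lies in an open set $U_i\cong\R^3$. A sufficiently small window in $U_i$ that meets $C_i$ misses $C\setminus C_i$. By Lemma~\ref{symmetric} and Proposition~\ref{geometric}, $C_i$ is tame in $U_i$.

Consequently, each $C_i$ is covered by the interiors of finitely many disjoint, arbitrarily small, collared balls. We may take the balls for different $i$ to be disjoint as well. Finitely many disjoint collared balls in a connected manifold lie in an open set $U\cong\R^3$, since they can be shrunk within their collars and then moved into a single chart. The criterion (T1) is local, and it holds at the points of each $C_i$. Hence $C$ is tame in $U$.
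\end{proof}

Recall that two embeddings $e,e':C\to M$ are \emph{equivalent} if $e'=g\circ e$ for some homeomorphism $g$ of $M$.

\begin{corollary}\label{index}
If $C\subseteq M$ is a wild Cantor set, then $E(M,C)$ is a meager subgroup of $H(C)$ of index $2^{\aleph_0}$. Hence there are $2^{\aleph_0}$ pairwise inequivalent embeddings $C\to M$ with image $C$.
\end{corollary}

\begin{proof}
The subgroup is meager by Theorem~\ref{general}. The map $(\phi,\psi)\mapsto\psi\phi^{-1}$ from $H(C)\times H(C)$ to $H(C)$ is continuous and open, so the relation $\psi\phi^{-1}\in E(M,C)$ is meager. By Mycielski's theorem \cite[19.1]{kechris}, there is a perfect set of pairwise unrelated elements. Two elements of $H(C)$ are related exactly when they are equivalent as embeddings into $M$.
\end{proof}

If $M$ is closed, then $M$ is the end compactification of $M\setminus C$, so that every homeomorphism of $M\setminus C$ extends over $M$. This gives the following reformulation.

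\begin{corollary}
Let $C$ be a Cantor set in a closed 3-manifold $M$. Every homeomorphism of the space of ends of $M\setminus C$ is induced by a homeomorphism of $M\setminus C$ if and only if $C$ is tame.
\end{corollary}

\section{Some properties of surfaces surrounding a Cantor set}\label{tools}

Our first lemma supplies symmetric sets.

\begin{lemma}\label{symmetric}
Let $C\subseteq M$ be a Cantor set such that $E(M,C)$ is not meager. Identify an open subset of $M$ with $\R^3$, let $C_0\subseteq\R^3$ be a nonempty clopen subset of $C$, and let $N$ be a window for $C_0$ that misses $C\setminus C_0$. Then all sufficiently small nonempty clopen subsets of $C_0\cap N$ are symmetric in $N$.
\end{lemma}

\begin{proof}
Choose a collar of $\partial N$ in $N$ that misses $C$. Pushing the collar into itself, we obtain a PL embedding $\theta:N\to\Int N$ which is the identity outside the collar. Put $K=\theta(N)$, let $\epsilon$ be the distance from $K$ to $M\setminus\Int N$, and take $\delta$ from Lemma~\ref{small}.

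Let $A\subseteq C_0\cap N$ be a clopen set of diameter less than $\delta$. Let $A'$ and $A''$ be nonempty proper clopen subsets of $A$, and let $R\subseteq\Int N$ be a region enclosing $A'$. The sets $A'$, $A''$, $A\setminus A'$ and $A\setminus A''$ are all Cantor sets. So some homeomorphism of $C$ takes $A'$ onto $A''$ and is the identity off $A$. By the choice of $\delta$, it extends to a homeomorphism $g$ of $M$ with $g(K)\subseteq\Int N$.

By (T3), there is a PL homeomorphism
\[
g':(\Int K)\setminus C\longrightarrow g(\Int K)\setminus C
\]
such that $|g'(x)-g(x)|$ is less than the distance from $g(x)$ to $C_0$. Setting $g'=g$ on $C\cap K$ extends it to a continuous injection $g':\Int K\to\Int N$. The set $g'(\theta(R))$ is homeomorphic to $R$, it meets $C$ exactly in $A''$, and its boundary is a PL surface that misses $C$. It is therefore the required region.
\end{proof}

The next theorem holds for every Cantor set in $\R^3$. Its proof is given in the appendix.

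\begin{theorem}\label{inequality}
Let $N$ be a window and let $A_1,A_2,A_3$ be pairwise disjoint clopen subsets of $C\cap N$. Then
\begin{multline*}
\|A_1\|_N+\|A_2\|_N+\|A_3\|_N+\|A_1\cup A_2\cup A_3\|_N\\
\leqslant\|A_1\cup A_2\|_N+\|A_1\cup A_3\|_N+\|A_2\cup A_3\|_N.
\end{multline*}
\end{theorem}

Since $\chi_-$ does not distinguish tori from spheres, a separate argument is needed to exclude tori. It uses \emph{surgery} on a closed surface $F\subseteq(\Int N)\setminus C$ along a disk $\Delta\subseteq(\Int N)\setminus C$ with $\Delta\cap F=\partial\Delta$. This replaces an annular neighborhood of $\partial\Delta$ in $F$ by two parallel copies of $\Delta$. The old and the new surface differ by the boundary of a thin neighborhood of $\Delta$, which we take to miss $C$. We record three consequences.
\begin{itemize}
\item[(S1)] If $F$ bounds a region, then the new surface bounds a region enclosing the same set.
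\item[(S2)] If $F$ is connected, then it separates two given points of $C$ if and only if an odd number of components of the new surface do.
\item[(S3)] Surgery does not increase $\chi_-$.
\end{itemize}

\begin{lemma}\label{tori}
Let $A$ be symmetric in the window $N$. Suppose that every neighborhood of every point of $A$ contains a region which meets $C$ and is bounded by a single sphere or a single torus. Then every nonempty proper clopen subset of $A$ is enclosed by a ball in $\Int N$.
\end{lemma}

\begin{proof}
Suppose not. By symmetry, no ball in $\Int N$ encloses a nonempty proper subset of $A$. Call a region \emph{toral} if it lies in $\Int N$, is bounded by a single torus, and encloses a nonempty proper subset of $A$. By hypothesis, every neighborhood of every point of $A$ contains a toral region. By symmetry, every nonempty proper clopen subset of $A$ is enclosed by a toral region.

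We first make two observations about an arbitrary toral region $R$.

\smallskip
(a) \emph{No essential circle of $\partial R$ bounds a disk in $(\Int N)\setminus C$ whose interior misses $\partial R$.}

Otherwise, by (S1), surgery along that disk would yield a ball in $\Int N$ enclosing $R\cap C$.

\smallskip
(b) \emph{No sphere in $(\Int N)\setminus C$ separates two points of $R\cap C$.}

Otherwise, choose a sphere $S$ separating two such points $a$ and $b$ which is transverse to $\partial R$ and meets it in the least possible number of circles. Suppose that $S\cap\partial R\neq\emptyset$. A circle that is innermost on $S$ is inessential on $\partial R$, by (a). Hence there is a disk $\Delta\subseteq\partial R$ with $\Delta\cap S=\partial\Delta$. Surgery on $S$ along $\Delta$ yields two spheres, each with fewer circles. By (S2), one of them separates $a$ from $b$, which contradicts the choice of $S$. So $S$ misses $\partial R$. Since $R$ is connected and $S$ separates two of its points, $S\subseteq\Int R$. The ball bounded by $S$ then lies in $R$ and contains exactly one of $a$ and $b$. It encloses a nonempty proper subset of $A$, which is impossible.

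\smallskip
Now choose two disjoint toral regions $R_1$ and $R_2$. For $i=1,2$, choose a round ball $B_i\subseteq\Int R_i$ centered at a point of $C$, a toral region $R_i'\subseteq B_i$, and two distinct points $a_i,b_i\in R_i'\cap C$. Put
\[
\Sigma=\partial R_1\cup\partial R_1'\cup\partial R_2\cup\partial R_2'.
\]
Some clopen subset of $A$ contains $a_1$ and $a_2$ but neither $b_1$ nor $b_2$, and it is enclosed by a toral region. Hence there is a torus $T\subseteq(\Int N)\setminus C$ which separates $a_1$ from $b_1$ and also $a_2$ from $b_2$. Among all such tori transverse to $\Sigma$, let $T$ be one for which $T\cap\Sigma$ has the least number of circles.

We claim that every circle of $T\cap\Sigma$ is essential both on $\Sigma$ and on $T$. If some circle is inessential on $\Sigma$, perform surgery on $T$ along an innermost disk of $\Sigma$. The result is either a sphere, or a sphere together with a torus. By (b), the sphere separates neither pair of points. So, by (S2), there is a torus which separates both pairs, and it has fewer circles than $T$. This is a contradiction. If some circle is inessential on $T$, then an innermost disk of $T$ contradicts (a). This proves the claim.

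The torus $T$ meets both $R_1'$ and $R_2'$, because each of these connected sets contains two points separated by $T$. Being connected, $T$ therefore meets all four components of $\Sigma$. The circles of $T\cap\Sigma$ are disjoint and essential on $T$, so they cut $T$ into annuli.

Fix $i$ and a circle $\gamma$ of $T\cap\partial R_i'$. The component of $T\cap R_i$ containing $\gamma$ is an annulus with core $\gamma$ and with boundary in $\partial R_i$. Since $\gamma\subseteq B_i\subseteq R_i$, the boundary circles of this annulus are null-homotopic in $R_i$. All circles of $T\cap\partial R_i$ are parallel on $\partial R_i$, being disjoint and essential. Hence \emph{every circle of $T\cap\partial R_i$ is null-homotopic in $R_i$.}

In the cyclic order of the circles of $T\cap(\partial R_1\cup\partial R_2)$ on $T$, some circle $\gamma_1\subseteq\partial R_1$ is adjacent to some circle $\gamma_2\subseteq\partial R_2$. The annulus of $T$ between them misses $\Int R_1\cup\Int R_2$. Since $\gamma_2$ is null-homotopic in $R_2$, it follows that $\gamma_1$ is null-homotopic in $\R^3\setminus\Int R_1$. It is also null-homotopic in $R_1$. However, as $H_2(\R^3)=0$, the Mayer--Vietoris sequence shows that
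\[
H_1(\partial R_1)\longrightarrow H_1(R_1)\oplus H_1(\R^3\setminus\Int R_1)
\]
is injective. So the essential circle $\gamma_1$ is null-homologous on the torus $\partial R_1$, which is absurd.
\end{proof}

The last lemma is a three-dimensional version of the retraction argument in \cite[Lemma~13]{fischer-zastrow}.

\begin{lemma}\label{cutoff}
Suppose that every point of the Cantor set $C\subseteq\R^3$ lies in the interior of arbitrarily small PL balls whose boundaries miss $C$. If $V$ is a round open ball, then every loop $\alpha:S^1\to V\setminus C$ is null-homotopic in $V\setminus C$.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ is PL, and we extend it to a PL map $H:D^2\to V$. Cover the compact set $C\cap H(D^2)$ by the interiors of PL balls $B_1,\dots,B_n\subseteq V\setminus\alpha(S^1)$ whose boundaries miss $C$. Put $Z=\partial B_1\cup\dots\cup\partial B_n$.

The set $H(D^2)\cup Z$ is nowhere dense, so we can choose points $z_j\in\Int B_j$ outside it. Let $r_j:V\setminus\{z_j\}\to V\setminus\Int B_j$ be a retraction which takes $B_j\setminus\{z_j\}$ to $\partial B_j$. Each $r_j$ maps $H(D^2)\cup Z$ into itself and maps $Z$ into $Z$. Hence $H'=r_n\circ\dots\circ r_1\circ H$ is defined, and it extends $\alpha$. If $H(y)$ lies in no $\Int B_j$, then $H'(y)=H(y)\notin C$. Otherwise $H'(y)\in Z$, so again $H'(y)\notin C$.
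\end{proof}

\section*{Appendix}

We prove Theorem~\ref{inequality}. Throughout, $\{i,j,k\}=\{1,2,3\}$.

\begin{step}
\textsl{We choose three surfaces whose pattern of crossings is as simple as possible.}

Let $R_i\subseteq\Int N$ be a region enclosing $A_j\cup A_k$ whose boundary $F_i$ satisfies $\chi_-(F_i)=\|A_j\cup A_k\|_N$. We take $F_1,F_2,F_3$ in general position, so that they meet locally like coordinate planes. Among all such triples, choose one with the least number of triple points and, subject to this, with the least total number of circles in $F_1\cap F_2$, $F_1\cap F_3$ and $F_2\cap F_3$.

A \emph{face} of $F_i$ is the closure of a component of $F_i\setminus(F_j\cup F_k)$. Its \emph{corners} are the triple points it contains. Crossing $F_j$ means entering or leaving $R_j$, and likewise for $F_k$. So the two sides of a double arc in $F_i$ belong to different faces, and so do the four quadrants of $F_i$ at a triple point. Hence each face $f$ is a compact orientable surface. Along a boundary circle of $f$ that has corners, the arcs between them lie alternately in $F_j$ and $F_k$. The number $c(f)$ of corners of $f$ is therefore even.
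\end{step}

\begin{step}\label{reduced}
\textsl{No face is a disk with fewer than four corners.}

Let $\Delta\subseteq F_i$ be a face which is a disk. It lies in $(\Int N)\setminus C$.

Suppose that $c(\Delta)=0$, say with $\partial\Delta\subseteq F_j$. Then $\Delta$ misses $F_k$. Perform surgery on $F_j$ along $\Delta$. By (S1) and (S3), the new surface is again an admissible choice for $F_j$. The circle $\partial\Delta$ has disappeared from $F_i\cap F_j$, and all other intersections are unchanged. This contradicts our choice of the triple.

Suppose that $c(\Delta)=2$. Within $F_i$, the disk $\Delta$ is a bigon between the curve systems $F_i\cap F_j$ and $F_i\cap F_k$. An isotopy of $F_i$, supported near $\Delta$, pushes the first system across the bigon and removes the two crossings. Extend it to an ambient isotopy supported in a small neighborhood of $\Delta$ in $(\Int N)\setminus C$. Apply this isotopy to $R_j$ alone, and restore general position by a small move away from $F_i$. The triple points are exactly the crossings of the two curve systems in $F_i$, so their number has dropped by two. This is again a contradiction.
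\end{step}

\begin{step}\label{weights}
\textsl{We distribute $\chi_-$ over the faces.}

For a face $f$, put $\iota(f)=\chi(f)-c(f)/4$ and $w(f)=\max\{0,-\iota(f)\}$. By Step~\ref{reduced}, we have $\iota(f)\leqslant0$ unless $f$ is a sphere. A face which is a sphere is an entire component of some $F_i$, and it misses the other two surfaces.

Let $S$ be a closed connected surface which is a union of faces. Suppose that it contains $v$ triple points, and that exactly $m$ of its faces meet at each of them. Then $S$ contains $mv/2$ arcs joining triple points, and its faces have $mv$ corners in total. Hence
\begin{equation}\label{euler}
\chi(S)=\sum_{f\subseteq S}\chi(f)+v-\frac{mv}{2}
=\sum_{f\subseteq S}\iota(f)+\Big(1-\frac m4\Big)v.
\end{equation}

If $S$ is a component of $F_i$, then $m=4$. Either $S$ is a single spherical face, or $\iota(f)\leqslant0$ for all its faces. In both cases \eqref{euler} gives $\chi_-(S)=\sum_{f\subseteq S}w(f)$. Summing over all components, we obtain
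\begin{equation}\label{total}
\chi_-(F_1)+\chi_-(F_2)+\chi_-(F_3)=\sum_f w(f),
\end{equation}
where $f$ runs over all faces.

If instead $m=3$, then \eqref{euler} gives $-\chi(S)\leqslant-\sum_{f\subseteq S}\iota(f)$, so that
\begin{equation}\label{corner}
\chi_-(S)\leqslant\sum_{f\subseteq S}w(f).
\end{equation}
\end{step}

\begin{step}
\textsl{We reassemble the faces into the boundaries of four regions.}

Let $Q_i$ be the closure of $(R_j\cap R_k)\setminus R_i$, and put $Q_0=R_1\cup R_2\cup R_3$. By general position, each of these sets looks near a boundary point like a half-space, a quadrant or an octant, or like the closed complement of one of these. So $Q_0,\dots,Q_3$ are regions in $\Int N$. The region $Q_i$ encloses $A_i$, and $Q_0$ encloses $A_1\cup A_2\cup A_3$. Each $\partial Q_n$ is a union of faces, with exactly three of them meeting at each of its triple points.

Define the \emph{type} of a point outside $F_1\cup F_2\cup F_3$ to be the number of regions $R_i$ that contain it. The points of type $0$ make up the complement of $Q_0$. The points of type $2$ make up the interiors of $Q_1$, $Q_2$ and $Q_3$. The types on the two sides of a face differ by one, so exactly one of them is even. Consequently, every face lies in exactly one of the surfaces $\partial Q_0,\dots,\partial Q_3$. By \eqref{corner} and \eqref{total},
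\[
\sum_{n=0}^{3}\chi_-(\partial Q_n)\;\leqslant\;\sum_f w(f)\;=\;\chi_-(F_1)+\chi_-(F_2)+\chi_-(F_3).
\]
The left side is at least $\|A_1\|_N+\|A_2\|_N+\|A_3\|_N+\|A_1\cup A_2\cup A_3\|_N$. The right side equals $\|A_2\cup A_3\|_N+\|A_1\cup A_3\|_N+\|A_1\cup A_2\|_N$. This proves Theorem~\ref{inequality}. \qed
\end{step}

\end{document}
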